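# Exact Spectral Density of 2D ±J Ising Spin Glasses via Krylov Dissection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm which computes the exact number of states at every energy, for any realization of the 2D ±J Edwards-Anderson model. For $V$ spins it needs $\tilde O(V^{1+\omega/2})$ bit operations, where $\omega$ is the exponent of matrix multiplication. This is $V^{17/8+\varepsilon}$ with the best known $\omega$, and $V^{5/2}$ with schoolbook multiplication. The answer itself has of order $V^2$ bits. The groundstate energy and entropy, and the thermodynamics at all temperatures, follow without statistical error bars.

---

The thermodynamics of a spin glass sample is encoded in its spectral density $n(E)$, the number of configurations of energy $E$. This function is hard to estimate by simulation, because the states of low energy are rare and separated by barriers. Celik, Hansmann and Berg [1] estimated it with the multicanonical ensemble, and in 2D they fitted the CPU time for one round trip in energy by $V^{3.2(2)}$. Later measurements with perfect weights indicate that the typical round trip time grows exponentially [2]. In 2D one may instead calculate $n(E)$ exactly from determinants, as Saul and Kardar did [3]. The standard method for this, due to Galluccio, Loebl and Vondrák [4,5], takes $\tilde O(V^{7/2})$ bit operations. General algorithms for the characteristic polynomial of an integer matrix [6] have better exponents, but these stay at or above $5/2$ even if matrices can be multiplied in quadratic time.

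We consider the Hamiltonian

$$H=-\sum_{\langle ij\rangle}J_{ij}s_is_j,\qquad s_i=\pm1,\quad J_{ij}=\pm1, \tag{1}$$

on a graph with $V$ sites and $M$ bonds. The graph is given as drawn without crossings on an orientable surface of genus $g$, and each site has between 1 and $\Delta$ bonds. The periodic $L\times L$ lattice has $g=1$ and $\Delta=4$. Parallel bonds are allowed, so that bounded integer couplings and diluted lattices are covered as well.

Let $\omega$ be such that a fixed recursive scheme with rational coefficients multiplies $m\times m$ matrices in $O(m^\omega)$ operations. Such a scheme works modulo every large prime. One may take $\omega=3$, or $\omega=9/4+\varepsilon$ for any $\varepsilon>0$ [7]. The symbol $\tilde O$ hides powers of $\log V$, and constants may depend on $g$, $\Delta$ and the scheme.

**Theorem.** *For every choice of the $J_{ij}$ and every $k\ge1$, all the integers $n(E)$ can be computed by a randomized algorithm in $\tilde O(k\,V^{1+\omega/2})$ bit operations, with error probability at most $2^{-k}$.*

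The method reduces $n(E)$ to the characteristic polynomial of a sparse integer matrix $A$ of size $N=2M$. We probe $A$ with blocks $X,Y$ of $m$ vectors and record the moments $X^TA^kY$. With $m$ suitable probes about $N/m$ moments suffice, and their entries have about $N/m$ digits. The data therefore fill about $N^2$ bits for every $m$. Villard [8] recently showed how to pass from $m$ to $m/2$ without recomputing the moments, and obtained the determinant of a dense matrix in $O(N^\omega)$ ring operations. We borrow this halving idea, with the number of digits in the role of his homotopy order. The new ingredient is a way to enter the scheme at $m\approx\sqrt N$. The probes are built up along a nested dissection of the lattice, in such a way that $O(\sqrt N)$ moments determine all the others at every stage.

We use the following standard facts [9]. Over a field, products of $m\times m$ polynomial matrices of degree $d$ cost $\tilde O(m^\omega d)$ operations. So do inverses and determinants modulo $x^d$ of matrices that equal $I$ at $x=0$. Greatest common divisors, squarefree decomposition, square roots of series and the Berlekamp-Massey algorithm have softly linear cost. The same is true of reducing an integer modulo many primes and of Chinese remaindering.

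We begin with the reduction to matrices. It is a version of the classical Pfaffian formula [10], and we derive it in the integer form which we need. Call a set $F$ of bonds *even* if it meets every site an even number of times, and put $\Psi(t)=\sum_{F\ \mathrm{even}}t^{|F|}\prod_{e\in F}J_e$. The high temperature expansion, written in the variable $y=e^{-2\beta}$, reads

$$\sum_{j=0}^{M}n(-M+2j)\,y^j=2^{V-M}(1+y)^M\,\Psi\!\left(\frac{1-y}{1+y}\right). \tag{2}$$

Cut each bond into two halves. Number the $N$ halves so that those at one site are consecutive and follow the cyclic order of the drawing. Let $B$ be antisymmetric, with $B_{ac}=1$ if $a<c$ belong to the same site. Given signs $\eta_e$, let $T$ be antisymmetric, with $T_{ac}=\eta_e$ if $a<c$ are the halves of $e$. All other entries vanish. The matrix $A=BT$ has entries $0,\pm1$, with at most $\Delta$ nonzero ones in each row and column.

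The usual Pfaffian expansion [11] of the antisymmetric matrix $\begin{pmatrix}tB&I\\-I&-T\end{pmatrix}$ gives

$$\det(I-tBT)=\Big(\sum_{\mathcal I}t^{|\mathcal I|/2}\,\mathrm{Pf}\,B_{\mathcal I}\ \mathrm{Pf}\,T_{\mathcal I}\Big)^2,$$

where the sum runs over principal submatrices of even size. Here $\mathrm{Pf}\,B_{\mathcal I}$ is 1 if $\mathcal I$ has an even number of elements at each site, and 0 otherwise. The factor $\mathrm{Pf}\,T_{\mathcal I}$ vanishes unless $\mathcal I$ consists of the halves of a bond set $F$. Say that two bonds *interlace* if exactly one half of the first is numbered strictly between the halves of the second. Let $q(F)$ be the number of interlacing pairs in $F$, modulo 2. Then

$$\sqrt{\det(I-tA)}=\sum_{F\ \mathrm{even}}(-1)^{q(F)}\,t^{|F|}\prod_{e\in F}\eta_e , \tag{3}$$

where the root with constant term 1 is meant.

It remains to remove the sign. The even sets form a vector space over $\mathbb F_2$, and $q$ is a quadratic form on it. Its bilinear form $F\cdot F'$ counts the interlacing pairs in $F\times F'$.

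Fix an even set $F$. Let $\phi^-(a)$ and $\phi^+(a)$ be the parities of the number of halves of $F$ with label $<a$ and $\le a$, respectively. A bond $e$ with halves $c,d$, taken in either order, has $F\cdot e=\phi^-(c)+\phi^+(d)$. If $d'$ follows $d$ in the cyclic order at a site, then $\phi^+(d)=\phi^-(d')$. This includes the step from the last half back to the first, where both parities vanish because $F$ is even. A walk around a face leaves a site by $c$, arrives by $d$ and continues by $d'$. Hence the sum of $F\cdot e$ around any face is zero.

By Euler's formula, the even sets modulo face boundaries have dimension at most $2g$. The bilinear form therefore has rank $2\gamma\le2g$, and

$$q=\ell+\sum_{i=1}^\gamma a_ib_i$$

with linear forms $\ell,a_i,b_i$. These are found in $\tilde O(M^2)$ operations. Take the fundamental cycles of a spanning forest as a basis. Each row of the Gram matrix follows from $\phi^\pm$ and partial sums along the forest, and each value of $q$ on the basis from an inversion count. Then perform $\gamma$ steps of symplectic elimination.

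Extend the linear forms to all bond sets by letting them vanish on the forest. For $\sigma,\tau\in\mathbb F_2^\gamma$ let $A_{\sigma\tau}$ be the matrix $A$ with $\eta_e=J_e(-1)^{\ell(e)+\sigma\cdot a(e)+\tau\cdot b(e)}$. Since $2^{-\gamma}\sum_{\sigma,\tau}(-1)^{\sigma\cdot\tau+\sigma\cdot a+\tau\cdot b}=(-1)^{a\cdot b}$, equation (3) gives

$$\Psi(t)=2^{-\gamma}\sum_{\sigma,\tau}(-1)^{\sigma\cdot\tau}\sqrt{\det(I-tA_{\sigma\tau})}. \tag{4}$$

As a check, take a triangle with halves paired as $\{2,3\},\{4,5\},\{1,6\}$ and all $J_e=-1$. Then $A$ consists of two 3-cycles and $\det(I-tA)=(1-t^3)^2$. Equation (2) gives $6y+2y^3$, which correctly counts six groundstates and two excited states.

Once the at most $4^g$ determinants are known, (4) and (2) can be evaluated modulo an odd prime in $\tilde O(N)$ operations. The substitution in (2) is done by divide and conquer. Since $n(E)\le2^V$, it is enough to use $O(N)$ primes of $O(\log N)$ bits, at a total cost $\tilde O(N^2)$. We are left with the task of computing

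$$\chi(z)=\det(zI-A)\in\mathbb Z[z]$$

in $\tilde O(N^{1+\omega/2})$ bit operations.

For this we need three operations on probes. In the three lemmas $A$ denotes any $s\times s$ matrix over a field. Write $K_\delta(A,Y)$ for the span of the columns of $Y,AY,\dots,A^{\delta-1}Y$. A pair of $s\times m$ matrices $(X,Y)$ *has depth* $\delta$ for $A$ if $K_\delta(A,Y)$ is invariant under $A$ and $K_\delta(A^T,X)$ is invariant under $A^T$. These spaces are not required to be the whole space, since the spectrum may be highly degenerate. The *moments* of the pair and their generating series are

$$\Lambda_k=X^TA^kY,\qquad \Lambda(x)=\sum_{k\ge0}\Lambda_kx^k=X^T(I-xA)^{-1}Y. \tag{5}$$

The first operation inserts couplings between probed coordinates. That this preserves the depth is the feedback invariance of linear systems theory [12].

**Lemma 1 (joining).** *Let $A'=A+Y\Phi X^T$, and let $\Lambda'$ be the series of $(X,Y)$ for $A'$. Then*

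$$\Lambda'=(I-x\Lambda\Phi)^{-1}\Lambda,\qquad \det(I-xA')=\det(I-xA)\,\det(I-x\Lambda\Phi). \tag{6}$$

*If $(X,Y)$ has depth $\delta$ for $A$, then it has depth $\delta$ for $A'$.*

*Proof.* The resolvent identity gives $\Lambda'=\Lambda+x\Lambda\Phi\Lambda'$. The second formula follows from $\det(I-UW)=\det(I-WU)$. Since $A'-A$ maps into the span of $Y$, induction on $k$ gives $K_k(A',Y)=K_k(A,Y)$ for all $k$. Invariance of $K_\delta$ means $K_{\delta+1}=K_\delta$, so it holds for $A'$ if it holds for $A$. The same argument applies to the transposes. ∎

The second operation replaces most of the probes by a few random ones. Related rank estimates underlie the block Wiedemann method [6,13]. We need a version in which arbitrary further probes are kept.

**Lemma 2 (thinning).** *Let $(X,Y)$ have depth $\delta$ for $A$ over $\mathbb F_p$, and let $S<p$. Given $\delta'\ge1$, put $\mu=\lfloor s/\delta'\rfloor+1$. For a fixed matrix $\Pi$ with $m$ rows define*

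$$\hat Y=\Big[\,Y\Pi,\ \sum_{i<\delta}A^iYC_i\Big],\qquad \hat X=\Big[\,X\Pi,\ \sum_{i<\delta}(A^T)^iXC'_i\Big], \tag{7}$$

*where the $m\times\mu$ matrices $C_i,C_i'$ have independent uniform entries in $\{1,\dots,S\}$. Then $(\hat X,\hat Y)$ has depth $\delta'$ with probability at least $1-2s/S$.*

*If both pairs have at most $\bar m$ columns, the new moments up to index $D$ follow from the old ones up to index $D+2\delta-2$ in $\tilde O(\bar m^\omega(D+\delta))$ field operations.*

*Proof.* Invariance is a rank condition, so we may work over the algebraic closure. Let $W=K_\delta(A,Y)$. For $G=(g_1,\dots,g_\mu)\in W^\mu$ consider the linear map

$$\Theta_G(c_1,\dots,c_\mu)=\sum_jc_j(A)\,g_j$$

on polynomials $c_j$ of degree less than $\delta'$. Its image is $K_{\delta'}(A,G)$. Let $\rho\le s$ be its largest rank over all $G\in W^\mu$.

The map $(C_i)\mapsto G=\sum_iA^iYC_i$ is linear and onto $W^\mu$. Some $\rho\times\rho$ minor of $\Theta_G$ is therefore a nonzero polynomial of degree at most $s$ in the entries of the $C_i$. By the Schwartz-Zippel lemma, the random $G$ has rank $\rho$ with probability at least $1-s/S$. Assume that it does.

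Because $\mu\delta'>s$, the kernel of $\Theta_G$ contains some $c\ne0$, say with $f=c_1\neq0$. We claim that

$$f(A)\,W\subset K_{\delta'}(A,G). \tag{8}$$

Suppose that $f(A)w$ lies outside the right side for some $w\in W$. Replace $g_1$ by $g_1+\epsilon w$. The perturbed map sends $c/\epsilon$ to $f(A)w$. Choose also $\rho$ arguments which have independent images under $\Theta_G$. Their perturbed images, together with $f(A)w$, depend polynomially on $\epsilon$ and are independent at $\epsilon=0$. They are thus independent for some $\epsilon\ne0$, which contradicts the maximality of $\rho$. This proves (8).

Now divide, $z^{\delta'}=ff_1+f_2$ with $\deg f_2<\delta'$. Every column $w$ of $\hat Y$ lies in the invariant space $W$, and so does $f_1(A)w$. By (8),

$$A^{\delta'}w=f(A)f_1(A)w+f_2(A)w\in K_{\delta'}(A,\hat Y).$$

Hence $K_{\delta'}(A,\hat Y)$ is invariant. The argument for $\hat X$ is the same.

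Finally put $\hat C_0=[\Pi,C_0]$ and $\hat C_i=[0,C_i]$ for $i>0$, and define $\hat C'_i$ likewise. The new $k$-th moment is $\sum_{i,l<\delta}\hat C_l'^{\,T}\Lambda_{k+i+l}\hat C_i$. This is the coefficient of $x^{k+2\delta-2}$ in

$$\Big(\sum_l\hat C_l'^{\,T}x^{\delta-1-l}\Big)\,\Lambda(x)\,\Big(\sum_i\hat C_ix^{\delta-1-i}\Big),$$

so two polynomial matrix products suffice. ∎

The third operation predicts later moments from earlier ones by matrix Padé approximation.

**Lemma 3 (extension).** *If $(X,Y)$ has $m$ columns and depth $\delta$, then the moments up to index $6\delta$ can be computed from those up to index $2\delta$ in $\tilde O(m^\omega\delta)$ field operations.*

*Proof.* The depth condition gives a relation $X^TA^\delta=\sum_{i<\delta}G_iX^TA^i$. With $Q_1=I-\sum_iG_ix^{\delta-i}$, the series $P_1=Q_1\Lambda$ is therefore a polynomial of degree less than $\delta$. In the same way $\Lambda Q_2=P_2$, with polynomial matrices of degree at most $\delta$ and $Q_2(0)=I$.

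Consider the module of pairs of polynomial columns $(\xi,\zeta)$ with $\Lambda\xi\equiv\zeta\pmod{x^{2\delta+1}}$. A reduced basis of this module can be computed in $\tilde O(m^\omega\delta)$ operations [14]. Such a basis has the predictable degree property: every element of degree at most $\delta$ is a polynomial combination of basis elements of degree at most $\delta$.

For an element of degree at most $\delta$, the polynomial $Q_1(\Lambda\xi-\zeta)=P_1\xi-Q_1\zeta$ has degree at most $2\delta$ and is divisible by $x^{2\delta+1}$. It vanishes, so $\Lambda\xi=\zeta$ holds exactly.

The columns of $(Q_2,P_2)$ belong to the module, and $Q_2(0)=I$. Hence $m$ of the basis elements of degree at most $\delta$ have independent vectors $\xi(0)$. We select them by Gaussian elimination. They form matrices with $\Lambda Q_3=P_3$ and $Q_3(0)$ invertible, and we expand $\Lambda=P_3Q_3^{-1}$. ∎

We now return to the integer matrix $A=BT$ and dissect its index set. Call two indices *linked* if $A_{ac}\neq0$ or $A_{ca}\neq0$. A link joins halves at the two ends of a bond, and each bond accounts for at most $2\Delta$ links.

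A graph of fixed genus with $j$ sites can be split into two nonadjacent parts of at most $2j/3$ sites by removing $O(\sqrt j)$ sites, which are found in linear time [15]. Add the removed sites to the smaller part, and repeat on both parts. Sets of bounded size are split arbitrarily, down to single halves. For the square lattice one simply bisects rectangles. The result is a binary tree of *regions* $R\subset\{1,\dots,N\}$. It has height $h=O(\log N)$, and at most $\kappa\sqrt{|R|}$ links join the two children of $R$, with $\kappa$ a constant.

Let $A_R$ be the principal submatrix on $R$. Let $\partial R$ be the set of indices in $R$ that are linked to an index outside $R$. We have

$$\sum_R|R|\le(h+1)N,\qquad \sum_R|\partial R|^2\le4\kappa^2h^3N. \tag{9}$$

The first bound holds because the regions on one level are disjoint. For the second, take a proper ancestor $\bar R$ of $R$. Let $\nu(\bar R,R)$ count the endpoints in $R$ of links between the children of $\bar R$. Then $|\partial R|\le\sum_{\bar R}\nu(\bar R,R)$, and so $|\partial R|^2\le h\sum_{\bar R}\nu(\bar R,R)^2$. For fixed $\bar R$, the sum of $\nu(\bar R,R)$ over the regions $R$ of one level is at most $2\kappa\sqrt{|\bar R|}$. Squaring, and summing over levels and over $\bar R$, gives (9).

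Let $S$ be a power of two with $N^4\le S<2N^4$. The algorithm draws a list of $O(N)$ random primes from $(S,2S]$, and two vectors $u,v$ with independent uniform entries in $\{1,\dots,S\}$. The random matrices of each thinning are drawn once, as integers, and are used for all primes. All probes are therefore well defined integer matrices, although only their moments are ever computed.

Call the run *regular* if the primes are distinct and every thinning attains its intended depth modulo every prime on the list. We describe a regular run first and bound the probability of failure afterwards.

The first phase climbs the tree with the fixed depth $\delta_0=\lceil\sqrt N\rceil$. Each region carries probes of depth $\delta_0$ for $A_R$, of the form

$$Y_R=[\,U_R,\ u|_R,\ G_R\,],\qquad X_R=[\,U_R,\ v|_R,\ G'_R\,]. \tag{10}$$

Here $U_R$ consists of the unit vectors of $\partial R$, while $G_R$ and $G'_R$ have $\lfloor|R|/\delta_0\rfloor+1$ columns. At a leaf we take $G_R=G_R'=(1)$. The depth condition is then trivial, and the moments are written down directly.

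Suppose $R$ has children $R'$ and $R''$. The direct sum $(X,Y)$ of their probes has depth $\delta_0$ for $A_{R'}\oplus A_{R''}$. The difference $A_R-(A_{R'}\oplus A_{R''})$ has its nonzero rows and columns in $\partial R'\cup\partial R''$. The unit vectors of this set occur in both $X$ and $Y$, so the difference equals $Y\Phi X^T$, with $\Phi$ read off from $A$. By Lemma 1 the same pair has depth $\delta_0$ for $A_R$, and (6) gives its moments.

Next apply Lemma 2 with $\delta=\delta'=\delta_0$. The matrix $\Pi$ selects the unit vectors of $\partial R\subset\partial R'\cup\partial R''$, and it adds up the two columns that carry the pieces of $u|_R$ (or of $v|_R$). This restores the form (10).

Each thinning uses up fewer than $2\delta_0$ moments. We start at the leaves with the moments up to index $D=2(h+1)\delta_0$, and so reach the root with those up to index $2\delta_0$.

Region $R$ has $m_R\le|\partial R|+3\sqrt{|R|}$ probes. By (9) and $\omega\ge2$,

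$$\sum_Rm_R^\omega\le\Big(\sum_Rm_R^2\Big)^{\omega/2}=\tilde O(N^{\omega/2}). \tag{11}$$

The first phase therefore costs $\tilde O(N^{\omega/2}\delta_0)$ operations per prime.

To count the primes, note that a thinning (7) multiplies the largest entry of the probes by at most $m\delta S\Delta^\delta$. As $\delta\ge\sqrt N$ throughout, this adds $O(\delta)$ bits. Joining does not change the entries. The probes at the root, and their moments up to index $2\delta_0$, thus have $O(\delta_0\log N)$ bits. We run the first phase for $O(\delta_0)$ primes and recover these moments as integers by Chinese remaindering. The total cost is

$$\tilde O(N^{\omega/2}\delta_0^2)=\tilde O(N^{1+\omega/2}). \tag{12}$$

The second phase doubles the depth, $\delta_j=2^j\delta_0$, until $\delta_j\ge N$. At stage $j$ we have probes of depth $\delta_j$ for $A$ with $m_j=\lfloor N/\delta_j\rfloor+2$ columns, the first of which are $v$ and $u$. We know their integer moments up to index $2\delta_j$. The root has no boundary, so the first phase supplies stage 0.

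To pass to stage $j+1$, reduce the known moments modulo $O(\delta_{j+1})$ primes of the list. Modulo each prime, extend them to index $6\delta_j$ by Lemma 3. Then apply Lemma 2 with $\delta=\delta_j$, $\delta'=\delta_{j+1}$ and with $\Pi$ selecting the first column. This gives the new moments up to index $4\delta_j=2\delta_{j+1}$. By the estimate above, the new probes have $O(\delta_0\log N+\delta_0+\dots+\delta_j)$ bits. The new moments therefore have $O(\delta_{j+1}\log N)$ bits, and Chinese remaindering recovers them as integers.

The conversions between integers and residues cost $\tilde O(m_j^2\delta_j^2)=\tilde O(N^2)$. Since $m_j\le\sqrt N+2$, the work modulo the primes costs

$$\tilde O(m_j^\omega\delta_j^2)=\tilde O(N^2m_j^{\omega-2})\le\tilde O(N^{1+\omega/2}). \tag{13}$$

After $O(\log N)$ stages, the upper left entries of the moments are the exact integers

$$v^TA^ku,\qquad 0\le k\le2N. \tag{14}$$

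The last phase recovers $\chi$ from (14). Multiplicities are treated by Storjohann's lifting method, as in [6]. Write $\chi=\prod_ir_i^{\,i}$ with monic, squarefree, pairwise coprime $r_i\in\mathbb Z[z]$, and put $r=\prod_ir_i$. All eigenvalues have modulus at most $\Delta$. Monic divisors of $\chi$ therefore have coefficients bounded by $(1+\Delta)^N$, and the discriminant of $r$ is a nonzero integer bounded by $(2\Delta)^{N^2}$.

Modulo a prime $p$ of the list, the Berlekamp-Massey algorithm finds the minimal recurrence polynomial of (14). With probability at least $1-2N/S$ over $u$ and $v$, this is the minimal polynomial of $A$ modulo $p$ [13]. If moreover $p$ does not divide the discriminant of $r$, its squarefree part is $r\bmod p$. Using $O(N)$ primes we obtain $r$ in $\tilde O(N^2)$ bit operations.

For the multiplicities we compute $\chi$ modulo a single prime $p$ of the list. Climb the tree once more, now with the probes $X_R=Y_R=U_R$ only and with all series taken modulo $x^{N+1}$. The formulas (6) need no assumption on the depth, and after each joining we discard the rows and columns outside $\partial R$. At the root we obtain $\det(I-xA)$ modulo $p$. By (11) the cost is $\tilde O(N^{1+\omega/2})$.

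The squarefree decomposition of $\chi\bmod p$ yields the pairwise coprime polynomials $r_i\bmod p$. Multifactor Hensel lifting [9] lifts the factorization $r=\prod_ir_i$ to a power of $p$ exceeding $2(1+\Delta)^N$, in $\tilde O(N^2)$ bit operations. The lift is unique, so it gives the integer polynomials $r_i$. Multiplying out $\prod_ir_i^{\,i}$ costs another $\tilde O(N^2)$.

We can now collect the ways in which a run may fail.

- There are $O(N)$ thinnings and $O(N)$ primes. Given all earlier choices, the probability that a particular thinning is the first to fail modulo a particular prime is at most $2N/S$. The run is thus irregular for this reason with probability $O(N^3/S)$.
- The vectors $u,v$ miss the minimal polynomial modulo some prime with probability $O(N^2/S)$.
- The discriminant of $r$ has $O(N^2/\log S)$ prime factors above $S$, whereas $(S,2S]$ contains $\Omega(S/\log S)$ primes. The list meets one of these factors, or repeats a prime, with probability $O(N^3/S)$.
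- Testing $\tilde O(N)$ random integers for primality fails to fill the list with probability $O(1/N)$.

The total is $O(1/N)$, also after summing over the $4^g$ matrices in (4). A run which exceeds the time bound is stopped, and systems of bounded size are enumerated. A majority vote over $O(k)$ independent runs reduces the error probability to $2^{-k}$. This proves the Theorem.

Little room is left in the exponent. On the periodic $L\times L$ lattice choose $K=\lfloor L/3\rfloor^2$ sites at mutual distance at least 3. For any couplings, their neighbours can be set so that $\lfloor K/2\rfloor$ of these sites feel the local field 0 and the others feel the field 4. Flipping spins of the first kind leaves the energy unchanged, while flipping one of the second kind changes it by 8. Hence at least $K/2$ different energies have $n(E)\ge2^{\lfloor K/2\rfloor}$. For every realization, merely writing down the table $n(E)$ takes $\Omega(V^2)$ bit operations. If $\omega$ can be taken arbitrarily close to 2, as is conjectured, the algorithm is optimal up to a factor $V^\varepsilon$.

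Next we compare with the earlier exact methods. The algorithm of [4] evaluates Pfaffians by nested dissection, with $O(V^{3/2})$ operations at each of $O(V)$ points. This makes $O(L^5)$ operations per prime, a figure which is sometimes quoted as its running time [16]. The number of word-size primes grows almost linearly with $V$, however, and this gives the bit cost $\tilde O(V^{7/2})$. At accessible sizes its CPU time was observed to grow roughly as $L^{5.5}$ [5]. The exponents of $V$ in the bit cost compare as follows, omitting $\varepsilon$.

| Method | General $\omega$ | $\omega=3$ | $\omega=9/4$ |
|---|---|---|---|
| Modular Pfaffians [4] | $2+\omega/2$ | $3.5$ | $3.125$ |
| Integer characteristic polynomial [6], applied to (4) | $\ge5/2$ | $3.2$ | $\ge2.5$ |
| Halving as in [8], treating $A$ as dense | $\ge\omega$ | $\ge3$ | $\ge2.25$ |
| Present work | $1+\omega/2$ | $2.5$ | $2.125$ |

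In the first row we have granted [4] the use of fast matrix multiplication. The third row is a benchmark and not a published bit bound. Reference [8] counts ring operations, and its first level already costs $N^\omega$ of them. For equal $\omega$ we gain a full factor $V$ over [4], and we halve the distance from the dense benchmark to the lower bound 2. Even the schoolbook exponent $5/2$, which holds for every realization, lies below the exponent $3.2(2)$ fitted in [1] for a single multicanonical round trip.

The result is confined to two dimensions and zero field. In 3D the genus grows with the volume, and already the groundstate problem is NP-hard [17]. The algorithm yields neither spin configurations nor the overlap distribution, for which exact samplers are available in 2D [18]. We have not implemented it, and we make no claim about the size at which it overtakes [4] in practice.

In summary, the complete spectral density of a 2D ±J sample can be obtained in a time which exceeds the length of the answer by at most a factor $V^{1/8+\varepsilon}$. Its first nonzero entry gives the groundstate energy and degeneracy. Equation (2) gives the free energy, entropy and specific heat at all temperatures, and $1/n(E)$ provides perfect multicanonical weights. It remains open whether the last factor $V^{1/8}$ can be removed without faster matrix multiplication, and whether the random choices can be avoided.
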